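\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{deff}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bI}{\overline I}
\newcommand{\bJ}{\overline J}

\title[Lifting isomorphisms of graded Grothendieck groups]{Lifting isomorphisms of graded Grothendieck groups\\ and the classification of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

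\begin{document}

\begin{abstract}
We determine which isomorphisms of graded Grothendieck groups are induced by graded isomorphisms of Leavitt path algebras. This is done for all countable graphs whose strongly connected components are finite, and so for all finite graphs. A pointed isomorphism lifts if and only if the map it induces on each component comes from a strong shift equivalence. Consequently $K_0^{\gr}$ is a complete invariant when the components are cycles or roses, however they are connected, and Williams' conjecture holds for triangular matrices and for graphs with disjoint cycles.
\end{abstract}

\maketitle

\section{Introduction}

The Leavitt algebra $R=\LL_n$, $n\ge2$, satisfies $R\cong R^n$ as a module, and its Grothendieck group is finite. When the natural $\Z$-grading is kept, the relation reads $R\cong_{\gr}R(-1)^n$. The graded Grothendieck group is then $\Z[1/n]$, with the suspension acting as multiplication by $n$. In the same way, the Leavitt path algebra $\LL_K(E)$ of a graph $E$ over a field $K$ has an ordered $\Z[x,x^{-1}]$-module $K_0^{\gr}(\LL_K(E))$ attached to it. With Elliott's theorem \cite{Ell} as a model, Hazrat \cite{Haz} proposed the following for row-finite graphs.

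\begin{conjecture}\label{c1}
The algebras $\LL_K(E)$ and $\LL_K(F)$ are graded isomorphic if and only if their graded Grothendieck groups are isomorphic as pointed ordered modules.
\end{conjecture}

\begin{conjecture}\label{c2}
If $\LL_K(E)$ and $\LL_K(F)$ are graded isomorphic as rings, then they are graded isomorphic as $K$-algebras.
\end{conjecture}

The main theorem of \cite{Haz} establishes Conjecture~\ref{c1} for polycephaly graphs. These are finite graphs whose strongly connected components are cycles and roses without exits. The conjecture was later proved for certain infinite graphs whose cycles have no exits \cite{HV} and for amplified graphs \cite{ERS}. A preprint of Va\v s \cite{Vas25} treats countable graphs with disjoint cycles which have finitely many cycles, sinks and infinite emitters, and in which every infinite path ends in a cycle. The Morita form of the conjecture was proved, together with Williams' conjecture, for graphs with disjoint cycles having no chain of three cycles \cite{CGGH,DHN}, and for those with exactly three cycles, of pairwise coprime lengths \cite{ADN}.

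In general Conjecture~\ref{c1} is false. Bilich and Dor-On \cite{BD} recently showed that, for finite graphs with no sinks and no sources, graded Morita equivalence of the algebras is the same as strong shift equivalence of the adjacency matrices. The primitive matrices of Kim and Roush \cite{KR99} then give counterexamples.

This paper shows that the whole failure lies inside the strongly connected components. Let $E$ and $F$ be countable graphs whose components are finite. Sinks, sources, infinite emitters and infinitely many components are allowed. An isomorphism $f$ of their pointed ordered graded Grothendieck groups matches each component $C$ of $E$ with a component of $F$, and induces an isomorphism $f_C$ between the dimension modules of the two components. Our main result, Theorem~\ref{main}, says:
\begin{quote}
\emph{$f$ is induced by a graded isomorphism $\LL_K(E)\to\LL_K(F)$ if and only if every $f_C$ is induced by a strong shift equivalence.}
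\end{quote}
The isomorphism can then be chosen to be a diagonal preserving $*$-isomorphism defined over $\Z$. The theorem also has an unpointed form.

The condition on $f_C$ is automatic for cycles and roses, and more generally for the \emph{small} components of Definition~\ref{small}. So Conjecture~\ref{c1} and its Morita form hold for all countable graphs with small components (Corollary~\ref{gcc}). This class contains the graphs of \cite{Haz,HV,Vas25,CGGH,DHN,ADN} just described. It also contains graphs outside all of those classes, for instance the graphs
\begin{equation}\label{ek}
\xymatrix{E_k: && \bullet \ar@(ul,dl)_{(2)} \ar[r]^{(k)} & \bullet \ar@(ur,dr)^{(3)}}
\end{equation}
where the labels count parallel edges. We shall see that for $k,l\ge1$ one has $\LL_K(E_k)\cong_{\gr}\LL_K(E_l)$ exactly when $(k+1)/(l+1)$ is an integral power of $3$. For arbitrary finite components we obtain a strong form of Conjecture~\ref{c2} (Corollary~\ref{fields}). We also obtain Williams' conjecture for all essential matrices with small components (Corollary~\ref{williams}).

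Several ideas are borrowed. The necessity of our condition is proved by the method of \cite{BD}, with the induced map on $K$-theory recorded (Proposition~\ref{bd}). The idea that a reducible shift should be understood through its irreducible components, and through the isomorphisms of dimension modules that conjugacies of the components can realise, goes back to Kim and Roush \cite{KR92}; see also \cite{Boy08}. We claim no priority for that idea, but we know of no published proof of Corollary~\ref{williams}. For flow equivalence there is a related factorisation theorem of Boyle \cite{Boy02}, and a reduction to graded simple subquotients was suggested in \cite{Vas25}. Building homomorphisms by cancellation of projectives follows \cite{Arn,Vas23}, and the final intertwining is Elliott's. The new part of the proof is the sufficiency. Its key step, Proposition~\ref{exist}, uses Riesz interpolation to move a component into the position prescribed by $f$.

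\section{The graded Grothendieck group}

\subsection{Ordered modules}
Let $Q$ be a $\Z$-graded ring with homogeneous local units. Its \emph{stabilisation} $Q^s$ is the ring of finitely supported matrices over $Q$ indexed by $\Z\times\mathbb N$. A homogeneous entry $a$ in position $((i,m),(j,n))$ has degree $\deg a+i-j$. We identify $Q$ with the corner at the index $(0,0)$.

The description of $K_0^{\gr}$ by idempotent matrices in \cite{Haz} says that $K_0^{\gr}(Q)=K_0((Q^s)_0)$. The classes of idempotents form the positive cone. We write $t$ for the inverse $x^{-1}$ of the suspension. Thus $[ab]=t^n[ba]$ whenever $a,b$ have degrees $n,-n$ and $aba=a$, $bab=b$.

The elements $t^ny$ are the \emph{shifts} of $y$. An \emph{order isomorphism} is a $\Z[t,t^{-1}]$-module isomorphism mapping the positive cone onto the positive cone. An \emph{ideal} of an ordered module is a convex submodule generated by its positive elements. An ordered group has \emph{interpolation} if $a_1,a_2\le b_1,b_2$ implies $a_1,a_2\le c\le b_1,b_2$ for some $c$. This is equivalent to the Riesz decomposition property.

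\begin{lemma}\label{chain}
Let $\theta$ be a positive endomorphism of an ordered abelian group with interpolation, and put $V=\{b\ge0\mid\theta b\le b\}$. For $b\in V$ write $b\rightsquigarrow c$ if $\theta b\le c\le b$. Let $\sim$ be the equivalence relation on $V$ generated by $\rightsquigarrow$. If $b,d\in V$ and $\theta^mb\le d\le b$ for some $m\ge1$, then $b\sim d$.
\end{lemma}

\begin{proof}
If $b\rightsquigarrow c$ then $\theta c\le\theta b\le c$, so indeed $c\in V$. We use induction on $m$, the case $m=1$ being the definition. For $m\ge2$, interpolation gives $c$ with
\[
\theta^{m-1}d,\ \theta^mb\ \le\ c\ \le\ \theta^{m-1}b,\ d .
\]
Then $b\rightsquigarrow\theta b\rightsquigarrow\dots\rightsquigarrow\theta^{m-1}b\rightsquigarrow c$. Since $\theta^{m-1}d\le c\le d$, induction gives $d\sim c$.
\end{proof}

\subsection{Dimension modules}
Let $A$ be a finite square matrix of nonnegative integers. Its \emph{dimension module} $\Delta_A$ is the $\Z[t,t^{-1}]$-module with a generator $[v]$ for each index $v$ and the relations $[v]=t\sum_wA(v,w)[w]$. The shifts of the generators generate the positive cone. Equivalently, $\Delta_A=\varinjlim(\Z^n,A)$.

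Suppose $A=RS$ and $A'=SR$ with $R,S$ nonnegative integer matrices. Then
\[
\widehat R:\Delta_A\to\Delta_{A'},\qquad [v]\mapsto\sum_kR(v,k)[k],
\]
is an order isomorphism with inverse $t\widehat S$. We call it \emph{elementary}. Taking $S=I$ shows that $t^{-1}$ is elementary.

\begin{deff}
An order isomorphism $\Delta_A\to\Delta_{A'}$ is \emph{geometric}, or \emph{induced by a strong shift equivalence}, if it is a composite of elementary isomorphisms and their inverses.
\end{deff}

So a geometric isomorphism is a power of $t$ times a composite of elementary ones. A matrix is \emph{essential} if it has no zero row and no zero column. Two essential matrices are strong shift equivalent exactly when there is a geometric isomorphism between their modules. They are shift equivalent exactly when there is an order isomorphism \cite[Chapter~7]{LM}.

\begin{deff}\label{small}
An irreducible matrix is a \emph{multicycle} if each row has exactly one nonzero entry. It is \emph{small} if it is a multicycle, or is $2\times2$ with determinant $\pm1$. We use the same words for the corresponding graphs.
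\end{deff}

Cycles and roses are multicycles. The next lemma is essentially classical; see \cite{BLR} for roses and \cite{CK} for the $2\times2$ case.

\begin{lemma}\label{smalllemma}
If $A$ and $A'$ are small, every order isomorphism $f:\Delta_A\to\Delta_{A'}$ is geometric.
\end{lemma}

\begin{proof}
Let $A$ be a multicycle with nonzero entries $n_i=A(i,i+1)$, $i\in\Z/\ell\Z$, and put $n=\prod n_i$. Then
\[
\Delta_A\cong\Z[t,t^{-1}]/(1-nt^\ell)=\bigoplus_{0\le i<\ell}\Z[1/n]\,t^i,
\]
ordered coordinatewise. The annihilator of this module determines $\ell$ and $n$. An order automorphism is multiplication by a positive element with positive inverse. Such an element is $ct^i$, where $c$ is a positive unit of $\Z[1/n]$.

If a prime $a$ divides $n_i$, write $A=RS$, where $R$ is diagonal with $a$ in place $i$ and $1$ elsewhere. Passing to $SR$ moves the factor $a$ from $n_i$ to $n_{i-1}$. So multicycles with the same $\ell$ and $n$ are joined by a geometric isomorphism. Moving $a$ once round the cycle shows that multiplication by $a$ is geometric. This settles the case of two multicycles.

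A multicycle whose module is $\Z^2$ as a group is itself $2\times2$ with determinant $-1$. So it remains to consider two $2\times2$ matrices of determinant $\pm1$. Identify the modules by $f$. The generators of each form a $\Z$-basis; let $P$ and $P'$ be the monoids generated by these bases. After multiplying $f$ by a power of $t$, we have $P\subseteq P'\subseteq t^mP$ for some $m\ge1$. The nonnegative matrices in $SL_2(\Z)$ form a free monoid. Hence the monoids generated by bases and lying between $P$ and $t^mP$ form a chain. So $t^jP\subseteq P'\subseteq t^{j+1}P$ for some $j$. The matrices $R,S$ of these two inclusions satisfy $A=RS$, $A'=SR$ and $t^jf=\widehat R$.
\end{proof}

\subsection{Markov triples}
Let $Q$ be a unital $\Z$-graded algebra over a field $K$. Products of subspaces denote linear spans. A \emph{Markov triple} $(\Lambda,X,Y)$ consists of a finite dimensional unital subalgebra $\Lambda\subseteq Q_0$ and finite dimensional $\Lambda$-subbimodules $X\subseteq Q_1$, $Y\subseteq Q_{-1}$ such that
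\[
YX\subseteq\Lambda,\qquad 1\in XY,\qquad\text{each $a\in Q_0$ satisfies $Y^naX^n\subseteq\Lambda$ for large $n$}.
\]
Write $1=\sum x_iy_i$ with $x_i\in X$ and $y_i\in Y$. This is a dual basis, so $X$ is a projective right $\Lambda$-module. For any subalgebra $\Lambda'\supseteq\Lambda$ of $Q$, the multiplication $X\otimes_\Lambda\Lambda'\to X\Lambda'$ is bijective, with inverse $b\mapsto\sum x_i\otimes y_ib$.

Let $P_v$ be the indecomposable projective right $\Lambda$-modules. Define a matrix $A$ by $P_v\otimes_\Lambda X\cong\bigoplus_wP_w^{A(v,w)}$. The bijection $X\otimes_\Lambda Q\to Q$ raises degrees by one. So $[v]\mapsto[P_v\otimes_\Lambda Q]$ defines a homomorphism $\kappa:\Delta_A\to K_0^{\gr}(Q)$.

The following argument is that of Bilich and Dor-On \cite{BD}, arranged so as to keep track of $\kappa$.

\begin{proposition}\label{bd}
Let $(\Lambda,X,Y)$ and $(\Lambda',X',Y')$ be Markov triples in $Q$, with associated data $A,\kappa$ and $A',\kappa'$. Then $\kappa=\kappa'g$ for a geometric isomorphism $g:\Delta_A\to\Delta_{A'}$.
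\end{proposition}

\begin{proof}
Suppose first that $\Lambda\subseteq\Lambda'$, $\Lambda'X\subseteq X$ and $X'=X\Lambda'$. Let $R$ and $S$ be the matrices of the functors $-\otimes_\Lambda\Lambda'$ and $-\otimes_{\Lambda'}X$ on projective modules. Their two composites are $-\otimes_\Lambda X$ and $-\otimes_{\Lambda'}X'$. So $A=RS$, $A'=SR$ and $\kappa=\kappa'\widehat R$.

Next let $\Omega\subseteq Q_0$ be a finite dimensional subalgebra containing $\Lambda$, with $Y\Omega X\subseteq\Omega$. Put $\Lambda_0=\Lambda$ and $\Lambda_j=\{a\in\Omega\mid Y^jaX^j\subseteq\Lambda\}$. These are subalgebras, because $1\in X^jY^j$. They increase, they reach $\Omega$, and $Y\Lambda_{j+1}X\subseteq\Lambda_j$. Using $1\in XY$ we get $\Lambda_{j+1}X\subseteq X\Lambda_j$ and $Y\Lambda_{j+1}\subseteq\Lambda_jY$. Hence each $(\Lambda_j,X\Lambda_j,\Lambda_jY)$ is a Markov triple, and consecutive ones are related as in the first paragraph. So the proposition holds for $(\Lambda,X,Y)$ and $(\Omega,X\Omega,\Omega Y)$.

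In general, the subalgebras $X^nY^n$ increase and exhaust $Q_0$, since $a\in X^n(Y^naX^n)Y^n$. Choose $n$ so that $\Omega=X^nY^n$ contains $\Lambda$, $\Lambda'$, $YX'$ and $Y'X$. Then $Y\Omega X\subseteq\Omega$. Also $X'\subseteq XYX'\subseteq X\Omega$ and $X\subseteq X'Y'X\subseteq X'\Omega$, so $X\Omega=X'\Omega$. Likewise $\Omega Y=\Omega Y'$. It follows that $Y'\Omega X'\subseteq\Omega$. The second paragraph now joins both triples to $(\Omega,X\Omega,\Omega Y)$.
\end{proof}

\section{Leavitt path algebras}

\subsection{Graphs, stages and projections}
All graphs are countable. For a commutative ring $k$, the algebra $\LL_k(E)$ is generated by the vertices $v$, the edges $e$ and the elements $e^*$. The vertices are orthogonal idempotents, and
\[
s(e)er(e)=e,\qquad r(e)e^*s(e)=e^*,\qquad e^*e'=\delta_{e,e'}r(e),\qquad v=\sum_{s(e)=v}ee^*.
\]
The last relation is imposed when $v$ emits a finite nonzero number of edges. Edges have degree $1$. We have $\LL_k(E)=k\otimes\LL_\Z(E)$, and $\LL_\Z(E)$ is a $*$-ring which is free as an abelian group.

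Put $M_E=K_0^{\gr}(\LL_K(E))$. The \emph{generating interval} $D_E$ is the set of $y\ge0$ that lie below the class of a finite sum of distinct vertices. An order isomorphism $f:M_E\to M_F$ is \emph{pointed} if $f(D_E)=D_F$. For unital algebras this means $f[1]=[1]$. For a finite graph $\Gamma$ we write $\Delta_\Gamma$ for the dimension module of its adjacency matrix. If $\Gamma$ has no sinks then $M_\Gamma=\Delta_\Gamma$; see \cite{Haz,AP}.

\begin{lemma}\label{corner}
Let $\Gamma,\Gamma'$ be finite graphs with no sinks and no sources. Let $\psi$ be a graded $K$-algebra isomorphism from $\LL_K(\Gamma)$ onto a corner $p\LL_K(\Gamma')^sp$, where $p$ is an idempotent of degree zero. If the induced map $h:\Delta_\Gamma\to\Delta_{\Gamma'}$ is an order isomorphism, then it is geometric.
\end{lemma}

\begin{proof}
Every element of $\Delta_\Gamma$ lies below an integer multiple of $[1]$, because $\Gamma$ has no sinks and no sources. Hence $\sum_{w\in\Gamma'^0}[w]$ lies below a multiple of $[p]$. As $\Gamma'$ has no sources, it follows that for large $n$ we have $[p]=t^n\sum_wm_w[w]$ with all $m_w\ge1$.

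List each vertex $w$ of $\Gamma'$ exactly $m_w$ times as $w_1,\dots,w_d$. The corner is then graded isomorphic to the algebra of $d\times d$ matrices with $(i,j)$ entry in $w_i\LL_K(\Gamma')w_j$, graded entrywise. The matrices with entries in the spans of the vertices, of the edges and of the elements $e^*$ form a Markov triple. Its matrix is the adjacency matrix of $\Gamma'$. Transported to $\LL_K(\Gamma)$, this triple has $\kappa'=h^{-1}t^n$. The vertices, edges and elements $e^*$ of $\Gamma$ span a Markov triple with $\kappa=\mathrm{id}$. Proposition~\ref{bd} gives $h=t^ng$ with $g$ geometric.
\end{proof}

A \emph{component} of a graph is a maximal strongly connected subgraph with at least one edge. A graph has \emph{finite components} if each component has finitely many vertices and edges. From now on $E$ and $F$ have finite components.

A \emph{stage} of $E$ is a finite subgraph containing every component that it meets. The graph $E$ is the directed union of its stages. Let $H$ be a stage or $E$ itself. We write $\BB_H$ for the stabilisation of the $*$-subring of $\LL_\Z(E)$ generated by $H$, and $M_H=K_0((\Q\otimes\BB_H)_0)$. When $H$ is a stage, put
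\[
z_v=v-\sum_{e\in H^1,\ s(e)=v}ee^*\qquad(v\in H^0).
\]
The nonzero $z_v$ are the \emph{atoms} of $H$. They satisfy $e^*z_v=0$ for all $e\in H^1$. Hence $z_v\BB_Hz_v=\Z z_v$, and $z_u\BB_Hz_v=0$ for $u\ne v$.

For a stage $H$, the ring $(\BB_H)_0$ has the usual filtration. Fix a finite set of matrix indices and a large $N$. Take paths $\mu,\nu$ in $H$ with $r(\mu)=r(\nu)$ and a position $((i,m),(j,n))$ with $|\mu|+i=|\nu|+j\le N$. In this position put $\mu\nu^*$ if $|\mu|+i=N$, and $\mu z_{r(\mu)}\nu^*$ otherwise. The nonzero elements so obtained are the matrix units of a finite product of matrix rings over $\Z$, and $*$ is transposition. These products exhaust $(\BB_H)_0$. In particular $M_E$ does not depend on $K$, and $M_E=\varinjlim M_H$.

By a \emph{projection} we mean a self-adjoint idempotent of degree zero. A projection in a matrix ring over $\Z$ is diagonal, since $p_{ii}=\sum_jp_{ij}^2$; this property of integer coefficients was exploited in \cite{JS,Car}. Comparing ranks in the filtration gives the following standard facts for $\BB=\BB_H$, where $H$ is a stage or $E$.

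\begin{enumerate}[(P1)]
\item Projections commute, and every finite subset of $\BB$ lies in $p\BB p$ for a projection $p$. If $H$ is a stage, every projection below a vertex $u$ is a sum of projections $\mu\mu^*$ and $\mu z_{r(\mu)}\mu^*$ with $s(\mu)=u$. Then $M_H^+$ is generated by shifts of the classes of vertices and atoms.
\item $[p]=t^n[q]$ if and only if there is a partial isometry $u\in\BB_n$ with $uu^*=p$ and $u^*u=q$. Also $[p]=0$ only if $p=0$.
\item If $[p]=y_1+\dots+y_n$ with all $y_i\ge0$, then $p$ is an orthogonal sum of projections of classes $y_i$. Every $y\ge0$ is the class of a projection orthogonal to any given projection.
\item $M_H$ has interpolation.
\item A projection lies in the ideal of $\BB$ generated by a set of projections if and only if its class lies in the ideal of $M_H$ generated by their classes.
\end{enumerate}

\subsection{Models of a component}
Let $\Gamma$ be a finite graph. A \emph{$\Gamma$-family} in $\BB$ consists of orthogonal projections $p_v$, $v\in\Gamma^0$, and partial isometries $s_e\in\BB_1$, $e\in\Gamma^1$, with
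\[
s_e^*s_{e'}=\delta_{e,e'}p_{r(e)},\qquad p_{s(e)}s_e=s_e .
\]
Its \emph{gaps} are the projections $q_v=p_v-\sum_{s(e)=v}s_es_e^*$. Its \emph{class vector} is $([p_v])_v$. We write $p=\sum p_v$, and $s_\mu$ for the product along a path $\mu$. For every $n$,
\begin{equation}\label{tele}
p_v=\sum_{s(\mu)=v,\ |\mu|=n}s_\mu s_\mu^*+\sum_{s(\mu)=v,\ |\mu|<n}s_\mu q_{r(\mu)}s_\mu^* .
\end{equation}
Define a positive endomorphism $\theta$ of $(M_H)^{\Gamma^0}$ by $(\theta a)_v=t\sum_{s(e)=v}a_{r(e)}$. If $a$ is the class vector, the first sum in \eqref{tele} has class $(\theta^na)_v$, and the gaps have classes $(a-\theta a)_v$.

The vertices and edges of a component $C$ of $H$ form the \emph{standard} $C$-family. Put $1_C=\sum_{v\in C^0}v$. Let $I_C$ be the ideal of $\BB$ generated by $1_C$, and $J_C$ the ideal generated by the gaps of the standard family. Let $\bI_C\supseteq\bJ_C$ be the ideals of $M_H$ generated by the corresponding classes.

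\begin{lemma}\label{escape}
Let $y$ be a gap of the standard $C$-family, or a vertex from which no path of $H$ leads to $C$, or an atom of the stage $H$. For each $b\in\BB$ we have $\mu^*by=0$ for all sufficiently long paths $\mu$ in $C$. Consequently $I_Cy\subseteq J_C$.
\end{lemma}

\begin{proof}
We may take $b=\alpha\beta^*$ with $\alpha,\beta$ paths in $H$. If $|\mu|>|\alpha|$, then $\mu^*b$ is either $0$ or $\nu^*$, where $\nu$ is a path of $H$ of positive length ending in $C$. If $\nu$ starts in $C$, all its edges lie in $C$. Hence $\nu^*y=0$ in each of the three cases. Now \eqref{tele} gives $1_Cby\in J_C$.
\end{proof}

Consider a monomial $\alpha\beta^*\in1_C\BB1_C$ which involves an edge outside $C$. The first such edge of $\alpha$, or of $\beta$, is fixed by a gap, so the monomial lies in $J_C$. Hence for every field $K$ there is a graded surjection
\begin{equation}\label{subq}
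\LL_K(C)\longrightarrow 1_C\big(I_C^K/J_C^K\big)1_C ,
\end{equation}
where the superscript denotes the ideals generated in $K\otimes\BB$. By Lemma~\ref{escape}, no vertex of $C$ lies in $J_C^K$. As $\LL_K(C)$ is graded simple, \eqref{subq} is an isomorphism. The corner is full, and the degree zero parts are ultramatricial. Therefore $[v]\mapsto[v]+\bJ_C$ is an order isomorphism
\[
\Delta_C\cong\bI_C/\bJ_C ,
\]
which we treat as an identification.

\begin{deff}\label{model}
A $\Gamma$-family in $\BB$ is a \emph{model of $C$} if the following hold.
\begin{enumerate}[(M1)]
\item All $p_v\in I_C$ and all $q_v\in J_C$. The map $\Delta_\Gamma\to\Delta_C$, $[v]\mapsto[p_v]+\bJ_C$, is an order isomorphism. We call it the \emph{marking}.
\item Every element of $p\BB p$ is congruent modulo $J_C$ to an integer combination of the elements $s_\mu s_\nu^*$.
\item For each $j\in J_C$ we have $s_\mu^*j=0$ for all sufficiently long paths $\mu$ in $\Gamma$.
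\end{enumerate}
\end{deff}

We have just seen that the standard family is a model, with the identity as its marking. Conjugating a model by a partial isometry $u\in\BB_n$ with $u^*u=p$ gives a model whose marking is multiplied by $t^n$. In particular, by (P2) and (P3), a model can be made orthogonal to any given projection without changing its class vector.

\begin{lemma}\label{descend}
A model of $C$ in $\BB_E$ is a model of $C$ in $\BB_H$ for all sufficiently large stages $H$.
\end{lemma}

\begin{proof}
Write $I_C(H)$ and $J_C(H)$ for the ideals formed in $\BB_H$. Their unions over $H$ are $I_C(E)$ and $J_C(E)$. Choose $H\supseteq C$ so that the family lies in $\BB_H$, all $p_v\in I_C(H)$ and all $q_v\in J_C(H)$. Then (M1) and (M3) hold in $\BB_H$.

For (M2) it suffices to show that $p\BB_H\cap J_C(E)\subseteq J_C(H)$. Let $a$ lie in the intersection. Write $p=\sum b_i1_Cc_i$ with $b_i,c_i\in\BB_H$. By (M3) for the standard family in $\BB_E$, and \eqref{tele}, each $1_Cc_ia$ lies in $J_C(H)$. Hence so does $a=pa$.
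\end{proof}

\begin{lemma}\label{dom}
Let $a$ be the class vector of a model of $C$. If $y\in M_H^+$ is congruent modulo $\bJ_C$ to a finite sum $\sum_it^{k_i}a_{v_i}$, then $y\ge\sum_it^{k_i}(\theta^ma)_{v_i}$ for all large $m$.
\end{lemma}

\begin{proof}
Put $c=\sum_it^{k_i}a_{v_i}$ and choose $u\in\bJ_C^+$ with $c-y\le u$. Interpolation gives $u'$ with $0,\,c-y\le u'\le u,\,c$. By Riesz decomposition, $u'=\sum t^{k_i}u_i$ with $0\le u_i\le a_{v_i}$, and each $u_i$ lies in $\bJ_C$.

By (P3) and (P5), $u_i$ is the class of a projection in $J_C$ below $p_{v_i}$. By (M3), this projection is orthogonal to all $s_\mu s_\mu^*$ with $|\mu|=m$, once $m$ is large. So $u_i+(\theta^ma)_{v_i}\le a_{v_i}$. Summing gives $\sum t^{k_i}(\theta^ma)_{v_i}\le c-u'\le y$.
\end{proof}

\subsection{Components are seen by the graded Grothendieck group}

\begin{lemma}\label{comp}\hfill
\begin{enumerate}[\upshape(1)]
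\item Every positive element of $\bI_C$ outside $\bJ_C$ generates $\bI_C$. So $\bJ_C$ is the largest proper ideal of $\bI_C$.
\item Different components have different ideals $\bI_C$.
\item For an order isomorphism $f:M_E\to M_F$ there is a unique bijection $C\mapsto C'$ from the components of $E$ to those of $F$ with $f(\bI_C)=\bI_{C'}$. It satisfies $f(\bJ_C)=\bJ_{C'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Modulo $\bJ_C$, such an element is a nonempty sum of shifts of vertices of $C$. By Lemma~\ref{dom} it dominates a shift of a vertex of $C$. Each vertex of $C$ generates $\bI_C$.

(2) Of two different components $C,C_1$, one does not lead to the other; say $C_1$ does not lead to $C$. If $\bI_C=\bI_{C_1}$, then $1_{C_1}\in I_C1_{C_1}\subseteq J_C$ by (P5) and Lemma~\ref{escape}. So $\bI_C=\bJ_C$, which is false.

(3) Let $v\in C^0$ and $y=f[v]$. As $v$ lies on a cycle, $t^ny\le y$ for some $n\ge1$. Choose a stage $H$ of $F$ in which $y$ is represented by a positive element satisfying this inequality. By (P1), and by expanding the vertices that lie on no cycle, we have $y=y_1+y_2$ in $M_H$. Here $y_1$ is a sum of shifts of vertices of components $C_1,\dots,C_r$, each of which occurs, and $y_2$ is a sum of shifts of atoms.

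Suppose $t^j[z]$ occurs in $y_2$. The elements $t^{j+nk}[z]$, $k\ge0$, all lie below $y$. They are distinct minimal nonzero elements of $M_H^+$, because $z\BB_Hz=\Z z$. By Riesz decomposition, each one lies below $y_1$ or is a term of $y_2$. So one of them lies below $y_1$.

Thus $y$ and $y_1$ generate the same ideal, and $f(\bI_C)=\sum_i\bI_{C_i}$ in $M_F$. By (1), this ideal is not a sum of proper subideals, so it equals some $\bI_{C_i}$. The rest follows from (1), (2) and the same argument for $f^{-1}$.
\end{proof}

We write $f_C:\Delta_C\to\Delta_{C'}$ for the order isomorphism induced by $f$ on $\bI_C/\bJ_C$.

\section{Lifting isomorphisms of graded $K_0$}

\subsection{Realising one component}

\begin{proposition}\label{exist}
Let $f:M_E\to M_F$ be an order isomorphism, and let $C$ be a component of $E$ such that $f_C$ is geometric. Then there is a $C$-family in $\BB_F$ which is a model of $C'$ and has class vector $a=(f[v])_{v\in C^0}$.
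\end{proposition}

\begin{proof}
Put $\BB=\BB_F$ and $J=J_{C'}$. All models in Steps 1 and 2 are models of $C'$.

\emph{Step 1: there is a model with marking $f_C$.} The standard model has the identity marking, and markings can be multiplied by powers of $t$. So it suffices to show the following. If a model has adjacency matrix $RS$ and marking $h$, then some model has adjacency matrix $SR$ and marking $h\widehat S$.

Let $\rho$ and $\sigma$ range over the edges of the bipartite graphs defined by $R$ and $S$. Label the edges of the given model by the paths $\rho\sigma$. Choose partial isometries $y_\sigma\in\BB_0$ with orthogonal ranges and $y_\sigma^*y_\sigma=p_{r(\sigma)}$. Put
\[
p'_k=\sum_{s(\sigma)=k}y_\sigma y_\sigma^*,\qquad
x_\rho=\sum_{s(\sigma)=r(\rho)}s_{\rho\sigma}y_\sigma^*,\qquad
s'_{\sigma\rho}=y_\sigma x_\rho .
\]
Then
\[
x_\rho^*x_{\rho'}=\delta_{\rho,\rho'}p'_{r(\rho)},\qquad x_\rho y_\sigma=s_{\rho\sigma},\qquad\sum_{s(\rho)=v}x_\rho x_\rho^*=p_v-q_v .
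\]
So we have a family for $SR$. Its gaps $\sum_{s(\sigma)=k}y_\sigma q_{r(\sigma)}y_\sigma^*$ lie in $J$, and its marking is $h\widehat S$. This gives (M1).

A product of $n\ge1$ new edges has the form $y_\sigma s_\mu x_\rho$ with $|\mu|=n-1$. This gives (M3).

Modulo $J$, the corner $p'\BB p'$ is spanned by the elements $y_\sigma s_\mu s_\nu^*y_{\sigma'}^*$. Regrouping the factors, each nonzero one equals $s'_{\mu'}y_{\sigma_1}y_{\sigma_2}^*(s'_{\nu'})^*$ with $r(\sigma_1)=r(\sigma_2)$. Since $y_{\sigma_1}y_{\sigma_2}^*\equiv\sum_\rho s'_{\sigma_1\rho}(s'_{\sigma_2\rho})^*$ modulo $J$, this gives (M2).

\emph{Step 2: moving the class vector.} We now use only $C$-families, and the endomorphism $\theta$ of $(M_F)^{C^0}$. Let $b\rightsquigarrow c$, that is, $b\ge c\ge\theta b\ge0$. We claim that $b$ is the class vector of a model if and only if $c$ is.

Suppose $(p_v,s_e)$ is a model with class vector $b$. Since $0\le b-c\le b-\theta b$, there are projections $h_v\le q_v$ of class $b_v-c_v$. Put
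\[
p'_v=p_v-h_v,\qquad s'_e=s_ep'_{r(e)} .
\]
This is a $C$-family with class vector $c$. It is congruent to the given one modulo $J$, so it satisfies (M1) and (M2). It satisfies (M3) because $s'_\mu=s_\mu p'_{r(\mu)}$.

Conversely, suppose $(p_v,s_e)$ is a model with class vector $c$. Choose orthogonal projections $h_v$ of class $b_v-c_v$, all orthogonal to $p$. We have $\theta(b-c)\le c-\theta c$. So there are partial isometries $u_e\in\BB_1$ with orthogonal ranges such that $u_e^*u_e=h_{r(e)}$ and $u_eu_e^*\le q_{s(e)}$. All $u_e$ lie in $J$. So do all $h_v$, since every vertex of $C$ receives an edge of $C$. Put
\[
p'_v=p_v+h_v,\qquad s'_e=s_e+u_e .
\]
This is a $C$-family with class vector $b$, again congruent to the given one modulo $J$. The range of each $s'_e$ lies below $p$, and $u_ep=0$. Hence $s'_{\mu e}=s_\mu s'_e$, and (M3) holds. This proves the claim.

\emph{Step 3.} Let $b$ be the class vector of the model found in Step 1. Then $a_v\equiv b_v$ modulo $\bJ_{C'}$. Lemma~\ref{dom} for this model gives $a\ge\theta^mb$ for large $m$. The same lemma for the standard model of $C$ in $\BB_E$, applied to $y=f^{-1}(b_v)$, gives $b\ge\theta^ma$ for large $m$. Therefore
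\[
\theta^{2m}b\le\theta^ma\le b .
\]
Since $\theta a\le a$ and $\theta b\le b$, Lemma~\ref{chain} gives $b\sim\theta^ma\sim a$. By Step 2, $a$ is the class vector of a model.
\end{proof}

\subsection{Joining the components}
Let $G$ be a finite graph, possibly empty. Let $d:G^1\to\Z$ be a function equal to $1$ on the edges of the components of $G$. Grade $\LL_\Z(G)$ by $\deg e=d(e)$.

\begin{deff}
A \emph{frame} on $(G,d)$ in $\BB_E$ is a graded $*$-homomorphism $\alpha:\LL_\Z(G)\to\BB_E$ with the following properties. It kills no vertex. It sends each component of $G$ to a model of a component of $E$, and different components of $G$ model different components of $E$.
\end{deff}

Frames are injective. To see this, extend scalars to $\Q$. By the Reduction Theorem \cite[Theorem~2.2.11]{AAS}, a nonzero ideal of $\LL_\Q(G)$ contains a vertex or a nonzero Laurent polynomial in a cycle. Cycles have positive degree, so a nonzero graded ideal contains a vertex.

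Fix an order isomorphism $f:M_E\to M_F$ all of whose maps $f_C$ are geometric. A \emph{matched pair} consists of frames $\alpha$ in $\BB_E$ and $\beta$ in $\BB_F$ on the same $(G,d)$, such that $f[\alpha(w)]=[\beta(w)]$ for all $w\in G^0$. By Lemma~\ref{comp}, a component of $G$ which models $C$ under $\alpha$ models $C'$ under $\beta$.

An \emph{extension} is a matched pair on a larger graph which agrees with the given pair on $G$, and in which each new edge starts at a new vertex or at a sink of $G$. The condition on edges ensures that the inclusion of graphs induces a homomorphism of their algebras.

\begin{proposition}\label{extend}
For every matched pair and every $a\in\BB_E$ there is an extension $(\alpha',\beta')$ with $a$ in the image of $\alpha'$. If $a$ is a projection, we may also require that $[a]$ is a sum of shifts of the classes $[\alpha'(w)]$.
\end{proposition}

\begin{proof}
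We extend the pair several times and keep the names $G,\alpha,\beta$. By (P3), we can always add an isolated vertex whose image under $\alpha$ is a given nonzero projection orthogonal to $\alpha(1)$. Using (P1), we may therefore assume that $a\in\alpha(1)\BB_E\alpha(1)$.

By Lemma~\ref{descend}, there is a stage $H$ such that $\BB_H$ contains the image of $\alpha$ and the element $a$, and all the models in $\alpha$ are models in $\BB_H$. Every further choice for $\alpha$ is made inside $\BB_H$. On both sides, new vertices are sent to projections orthogonal to all earlier ones.

\emph{Step 1: new components and sinks.} For each component $C$ of $H$ that is not yet modelled, add a copy of $C$ to $G$. Let $\alpha$ send it to a conjugate of the standard family by a partial isometry of degree zero. This is a model both in $\BB_H$ and in $\BB_E$. Let $\beta$ send it to a model given by Proposition~\ref{exist}.

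The classes of the gaps on the two sides correspond under $f$. For each nonzero gap, at a vertex $v$ say, add a new sink and an edge of degree zero from $v$ to it. On each side, send this edge to a partial isometry whose range is the gap. Then the relation at $v$ holds.

Finally, for each atom $z$ of $H$ add an isolated vertex whose image under $\alpha$ has class $[z]\in M_H$. We call these vertices \emph{final}.

\emph{Step 2: generators of $M_H^+$.} Let $\Sigma\subseteq M_H^+$ be the monoid generated by the shifts of the classes $[\alpha(w)]$, where $w$ is final or lies in a component of $G$. We claim that $\Sigma=M_H^+$. The classes of the atoms lie in $\Sigma$. By (P1) it suffices to treat the vertices $v$ of $H$. We use induction on the number of vertices reachable from $v$ in $H$.

If $v$ lies on no cycle, use $[v]=[z_v]+t\sum_{s(e)=v}[r(e)]$. Now let $v$ lie in a component $C$. Apply (M1) and Lemma~\ref{dom} to the model of $C$ in $\alpha$. This gives $[v]=y+y'$ with $y\in\Sigma$ and $y'\in\bJ_C^+$. A gap of the standard family is the sum of some $z_u$ and the projections $ee^*$, where $e$ runs through the edges of $H$ leaving $C$ at $u$. By Riesz decomposition and (P1), $y'$ is a sum of shifts of atoms and of vertices reachable from the ranges of such edges. So $y'\in\Sigma$ by induction.

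\emph{Step 3: gluing the other sinks.} For each sink $w$ of $G$ that is not final, write
\[
[\alpha(w)]=\sum_it^{k_i}[\alpha(w_i)]\quad\text{in }M_H,
\]
where each $w_i$ is final or lies in a component. Applying $f$ gives the same relation for $\beta$ in $M_F$. Add edges of degree $k_i$ from $w$ to $w_i$. By (P2) and (P3), both $\alpha$ and $\beta$ extend to these edges so that the relation at $w$ holds.

This creates no new cycle. Indeed, attach to each vertex $w$ the ideal of $M_H$ generated by $[\alpha(w)]$. Along any edge this ideal can only decrease. Along an edge leaving a component that models $C$, it drops from $\bI_C$ into $\bJ_C$. A cycle through a new edge would have to enter one of the components and then leave it, which is impossible. So we still have a matched pair, and all sinks are now final.

\emph{Step 4: generation.} Identify $\LL_\Z(G)$ with its image $S$ under $\alpha$. We prove that $w\BB_Hw'\subseteq S$ for all vertices $w,w'$ of $G$. This gives $a\in S$, and Step 2 gives the last assertion of the proposition.

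Let $n(w)$ be the number of vertices reachable from $w$ in $G$, and use induction on $n(w)+n(w')$. Since $S$ is closed under $*$, the roles of $w$ and $w'$ can be exchanged. Let $b\in w\BB_Hw'$.

If $w$ is not a sink and lies in no component, then $b=\sum_{s(e)=w}e(e^*b)$. Here $e^*b\in r(e)\BB_Hw'$ lies in $S$ by induction. If $w$ and $w'$ are both final, then $w\BB_Hw'$ is $0$ or $\Z w$. So we may assume that $w$ lies in a component $\Gamma$ modelling $C$, and that $w'$ is final or lies in a component.

We first reduce to the case $b\in J_C$.
\begin{itemize}
\item If $w'$ is final, it is equivalent to an atom, and $b\in J_C$ by Lemma~\ref{escape}.
\item If $w'\in\Gamma^0$, then (M2) lets us subtract an element of $wSw'$ from $b$ and so assume that $b\in J_C$.
\item If $w'$ lies in a component modelling $C_1\ne C$, we may assume by symmetry that $C_1$ does not lead to $C$. Then $b\in I_CI_{C_1}\subseteq J_C$ by Lemma~\ref{escape}.
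\end{itemize}
Now (M3) and \eqref{tele} give a finite sum
\[
b=\sum(\mu e)(\mu e)^*b ,
\]
in which $\mu$ is a path in $\Gamma$ starting at $w$, and $e$ is an edge leaving $\Gamma$. We have $(\mu e)^*b\in r(e)\BB_Hw'$ and $n(r(e))<n(w)$. By induction, $b\in S$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $E$ and $F$ be countable graphs with finite components, $K$ a field, and $f:K_0^{\gr}(\LL_K(E))\to K_0^{\gr}(\LL_K(F))$ an order isomorphism. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item For every component $C$ of $E$, the map $f_C$ is induced by a strong shift equivalence.
\item $f$ is induced by a graded $*$-isomorphism $\LL_\Z(E)^s\to\LL_\Z(F)^s$.
\item $f$ is induced by a graded ring isomorphism $\LL_K(E)^s\to\LL_K(F)^s$.
\end{enumerate}
If $f$ is pointed, they are also equivalent to each of the following.
\begin{enumerate}[\upshape(1)]\setcounter{enumi}{3}
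\item $f$ is induced by a graded $*$-isomorphism $\LL_\Z(E)\to\LL_\Z(F)$.
\item $f$ is induced by a graded ring isomorphism $\LL_K(E)\to\LL_K(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Condition (1) also holds for $f^{-1}$. So Proposition~\ref{extend} holds with $E$ and $F$ exchanged. The rings $\BB_E$ and $\BB_F$ are countable. Start from the empty graph and apply the proposition alternately to the elements of these two rings. We obtain successive extensions $(\alpha_n,\beta_n)$ whose images exhaust $\BB_E$ and $\BB_F$, and such that the classes $[\alpha_n(w)]$ generate the module $M_E$.

Frames are injective. So the maps $\beta_n\alpha_n^{-1}$ combine to give a graded $*$-isomorphism $\Phi:\BB_E\to\BB_F$. It sends $[\alpha_n(w)]$ to $[\beta_n(w)]=f[\alpha_n(w)]$, so it induces $f$.

(2) $\Rightarrow$ (3) and (4) $\Rightarrow$ (5) follow by extending scalars, and (5) $\Rightarrow$ (3) by stabilising.

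(3) $\Rightarrow$ (1). The ideal $I_C^K$ is generated by the idempotents of degree zero whose classes lie in $\bI_C$, and similarly for $J_C^K$. So the given isomorphism carries $I_C^K/J_C^K$ onto $I_{C'}^K/J_{C'}^K$. By \eqref{subq}, it maps $\LL_K(C)$ onto a corner of the latter ring. That ring has $\LL_K(C')$ as a full corner, so each of its corners is graded isomorphic to a corner of $\LL_K(C')^s$, compatibly with $K_0^{\gr}$. We obtain a graded ring isomorphism
\[
\psi:\LL_K(C)\to p\LL_K(C')^sp
\]
which induces $f_C$.

In both rings the central elements of degree zero are the scalars. Indeed, they form a field, by graded simplicity. Each of them lies in a finite product of matrix algebras over $K$ and is central there. Its spectral idempotents are polynomials in it, so they belong to this field and are trivial. Hence $\psi$ is semilinear with respect to an automorphism of $K$. The automorphism of $K\otimes\LL_\Z(C)$ which applies its inverse to the coefficients acts trivially on $\Delta_C$. Composing with it makes $\psi$ linear. Now $f_C$ is geometric by Lemma~\ref{corner}.

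(2) $\Rightarrow$ (4) when $f$ is pointed. Let $\Phi$ be as in (2). Let $e_n$ be the image under $\Phi$ of the sum of the first $n$ vertices of $E$, and let $e_n'$ be the sum of the first $n$ vertices of $F$. These sequences are eventually constant if there are finitely many vertices. After passing to subsequences we have
\[
[e_1]\le[e_1']\le[e_2]\le[e'_2]\le\cdots .
\]
By (P2) and (P3) there are partial isometries $u_1,u_2,\ldots$ of degree zero in $\BB_F$, each extending the one before, such that
\[
u_{2n-1}^*u_{2n-1}=e_n,\quad u_{2n-1}u_{2n-1}^*\le e_n',\quad u_{2n}u_{2n}^*=e_n',\quad u_{2n}^*u_{2n}\le e_{n+1}.
\]
For $a\in\LL_\Z(E)$, the element $u_k\Phi(a)u_k^*$ is independent of $k$ once $k$ is large. This defines a graded $*$-isomorphism onto $\bigcup_ne_n'\BB_Fe_n'=\LL_\Z(F)$, and it induces $f$.
\end{proof}

\subsection{Consequences}
The first consequence extends the main theorem of \cite{Haz}.

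\begin{corollary}\label{gcc}
Let $E$ and $F$ be countable graphs all of whose components are small, and let $K$ be a field. Every pointed order isomorphism $K_0^{\gr}(\LL_K(E))\to K_0^{\gr}(\LL_K(F))$ is induced by a graded $K$-algebra isomorphism $\LL_K(E)\to\LL_K(F)$. If there is any order isomorphism, the two algebras are graded Morita equivalent.
\end{corollary}

\begin{proof}
By Lemma~\ref{smalllemma}, condition (1) of Theorem~\ref{main} holds. Extend scalars in (4), or in (2). For the last statement, note that an algebra is graded Morita equivalent to its stabilisation.
\end{proof}

The next corollary contains Conjecture~\ref{c2} and the graded form of the isomorphism conjecture of Abrams and Tomforde \cite{AT} for graphs with finite components, and so for all finite graphs. The \emph{diagonal} is the subalgebra spanned by the elements $\mu\mu^*$, or its closure in the $C^*$-algebra.

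\begin{corollary}\label{fields}
Let $E$ and $F$ be countable graphs with finite components. Suppose that $\LL_K(E)\cong_{\gr}\LL_K(F)$ as rings for one field $K$. Then for every commutative ring $k$ there is a diagonal preserving graded $k$-algebra isomorphism $\LL_k(E)\to\LL_k(F)$. There is also a diagonal preserving, gauge equivariant isomorphism $C^*(E)\to C^*(F)$.
\end{corollary}

\begin{proof}
The induced order isomorphism is pointed, so Theorem~\ref{main} gives a graded $*$-isomorphism over $\Z$. The diagonal of $\LL_\Z(E)$ is the span of all its projections of degree zero, so it is preserved. Extend scalars, or use the universal property of the graph $C^*$-algebras.
\end{proof}

\begin{corollary}\label{williams}
Let $A$ and $A'$ be essential matrices and $f:\Delta_A\to\Delta_{A'}$ an order isomorphism. If $f_C$ is geometric for every irreducible component $C$, then $f$ is geometric.

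In particular, shift equivalence implies strong shift equivalence for essential matrices with small components. This includes all essential triangular matrices and all essential graphs with disjoint cycles.
\end{corollary}

\begin{proof}
Let $E,F$ be the graphs of $A,A'$. By Theorem~\ref{main}(2), $f$ is induced by a graded $\Q$-algebra isomorphism $\LL_\Q(E)^s\to\LL_\Q(F)^s$. Restrict it to $\LL_\Q(E)$ and apply Lemma~\ref{corner}. The second statement follows from Lemma~\ref{smalllemma}.
\end{proof}

\begin{example}
Consider the graph $E_k$ of \eqref{ek}, with $k\ge1$. Call its left and right vertices $u$ and $w$. The relations are $[u]=2t[u]+kt[w]$ and $[w]=3t[w]$. The element $u_0=[u]-k[w]$ satisfies $u_0=2tu_0$. So
\[
M_{E_k}=\Z[1/2]\,u_0\oplus\Z[1/3]\,[w],
\]
where $t$ acts by $1/2$ on the first summand and by $1/3$ on the second. The positive cone is generated by the elements $(2^{-n},k3^{-n})$ and $(0,3^{-n})$. It is therefore
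\[
\{(a,b)\mid a>0,\ b>0\}\cup\{(0,b)\mid b\ge0\},
\]
which does not depend on $k$. The order automorphisms are the maps $(a,b)\mapsto(2^ia,3^jb)$, and $[1]=(1,k+1)$.

By Corollary~\ref{gcc}, the algebras $\LL_K(E_k)$ are all graded Morita equivalent. Moreover $\LL_K(E_k)\cong_{\gr}\LL_K(E_l)$ if and only if $(k+1)/(l+1)=3^j$ for some $j\in\Z$.
\end{example}

\begin{remark}
Condition (1) of Theorem~\ref{main} is not automatic, by \cite{KR99}. Even an order automorphism of the dimension module of a primitive matrix can fail to be geometric \cite{KRW}, and this is the source of the reducible counterexample in \cite{KR92}. The theorem reduces the lifting problem to irreducible matrices; it does not decide which isomorphisms between their dimension modules are geometric. It also says nothing about graphs with an infinite component, such as the amplified graphs with cycles treated in \cite{ERS}.
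\end{remark}

\end{document}
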